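\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathsf W}
\newcommand{\F}{\mathsf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\title{The Critical Radius for Robust Hypothesis Testing\\ with Wasserstein Uncertainty Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimax test of Xie, Gao and Xie, whose hypotheses are Wasserstein balls around two empirical distributions, and determine exactly how large the radii must be. There is a constant $t^*\in[0,\infty]$, the integral of a Poisson matching cost, such that for vanishing radii the optimal tests attain the oracle risk precisely when the sum of the radii is asymptotically at least $t^*n^{-1/d}$. This holds in every dimension, for any two distributions with a nondegenerate overlap, without moment or smoothness conditions. We also find the exact asymptotics of the profile function, which corrects and sharpens the earlier upper bound. For $d\ge2$ it is equivalent to $\frac12t^*n^{-1/d}$ under mild conditions. For $d=1$ it is typically of order $n^{-1}\log n$, with an explicit constant. As a special case we obtain the conjectured limit of the $1$-Wasserstein matching cost for general densities in dimension $d\ge3$.
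\end{abstract}

\section{Introduction}

A basic task in statistics is to decide between two hypotheses that are known only through training samples. Xie, Gao and Xie \cite{XGX}, following \cite{GXXX}, surround each empirical distribution by a Wasserstein ball and use the test with the smallest worst-case risk over the two balls. This test is nonparametric and can be computed by a finite convex program. Its only parameters are the two radii.

\subsection{Why the exact radius}

Small radii let the test memorize the training data, and large radii make it conservative. The rule proposed in \cite{XGX} takes the smallest radius at which the balls contain a pair of distributions for which the oracle test is optimal. This radius is called the profile function. Theorem~2 of \cite{XGX} is used there to bound it by $n^{-1/d}$ times a nearest-neighbor constant.

Two questions remain. The first is the true size of the profile function. The second is which radii make the robust test accurate under the true distributions. We show that one constant governs both answers. It comes from optimal matching, and it differs from the nearest-neighbor constant.

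\subsection{Contributions}

Our main result, Theorem~\ref{thm:threshold}, is a necessary and sufficient condition on vanishing radii for the robust optimal tests to be consistent. It gives the exact constant, includes the critical case, and holds in every dimension. It also gives the limit of the minimax risk, which below the threshold is strictly smaller than the true risk of every test.

We then determine the profile function to first order. Theorem~\ref{thm:profile} treats $d\ge3$ under a moment condition whose exponent cannot be lowered, and $d=2$ under an additional logarithmic margin condition. In these cases, if the decision boundary is a null set, the profile rule selects exactly the critical radius. Theorem~\ref{thm:line} treats densities on the line that cross transversally. Any two distinct nondegenerate Gaussian distributions, in any dimension, are covered. The results show that the bound stated in \cite{XGX} is not valid in general (Section~\ref{sec:compare}).

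Finally, when the two distributions coincide, Theorem~\ref{thm:profile} settles for the distance cost a conjecture on random matching from \cite{BB,DSS} (Corollary~\ref{cor:matching}).

\subsection{Related work}

The usual way to choose a Wasserstein radius is to make the ball contain the true distribution \cite{EK,FG}. This requires moment conditions and ignores how the two hypotheses overlap. Radii of order $n^{-1/2}$ suffice for loss classes of limited complexity \cite{Gao,LM}, but the class of all tests is not of this kind. The profile principle is due to Blanchet, Kang and Murthy \cite{BKM}. The link between the minimax test and Lipschitz regularization appears in \cite{Zhu}, and Lipschitz classifiers were studied in \cite{vLB}. Regimes of overfitting and consistency for a graph total variation penalty were identified in \cite{GM}. We know of no earlier sharp threshold for the Wasserstein minimax test.

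Our proofs draw on the theory of random matching, which starts with \cite{AKT}. We take from \cite{DY,BB,DSS,FG} the dyadic decompositions and the pairing of a subadditive functional with a superadditive boundary functional. A one-sided boundary functional appears in \cite{DSS}. For unbalanced matching on the line see \cite{ZSO}, and for sharp balanced asymptotics in the plane see \cite{AGGT}.

For $d\ge3$ and a general density, the limit of the empirical $1$-Wasserstein distance was announced in \cite{DY}, but the proof has a gap; see \cite{BB,HGT}. The papers \cite{BB,DSS} prove upper and lower bounds with two constants and conjecture that the constants agree. For the quadratic cost this was proved in \cite{HGT} for one sample, and in \cite{Xu} for two samples and $d\ge5$. Huesmann and Wachtel \cite{HW} show for all exponents $p\ge1$ that several versions of the lower constant coincide, and they record its equality with the upper constant for general $p$ as open. We need this equality for $p=1$ and prove it in Lemma~\ref{lem:ND}.

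\subsection{Organization}

Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:tests} describes all robust optimal tests. Section~\ref{sec:radii} contains the results on the radii. Section~\ref{sec:conc} discusses what remains open. The proofs are in the appendix.

\section{Wasserstein Minimax Test}\label{sec:setup}

The sample space is $\R^d$, and $\W$ is the Wasserstein distance of order one for the Euclidean metric. The true distributions $P_1^\circ,P_2^\circ$ are Borel probability measures. For $k=1,2$, let $Q_k$ be the empirical distribution of $n_k$ i.i.d.\ samples from $P_k^\circ$, the two samples being independent. We write $n=n_1$ and assume, as in \cite{XGX}, that $n_2/n\to c\in(0,\infty)$.

Let $f_k$ be the density of the absolutely continuous part of $P_k^\circ$, and put
\[
g=f_1\wedge f_2,\qquad \delta=1-\frac{f_1\wedge f_2}{f_1\vee f_2},
\]
with $\delta=1$ where both densities vanish.

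\subsection{Minimax formulation}

A randomized test is a Borel function $\pi:\R^d\to[0,1]$, the probability of deciding for class $1$. Its risk is $\Phi(\pi;P_1,P_2)=\E_{P_1}[1-\pi]+\E_{P_2}[\pi]$. For radii $\theta_1,\theta_2>0$, the minimax risk is
\begin{equation}\label{eq:minimax}
V_n=\inf_\pi\ \sup\big\{\Phi(\pi;P_1,P_2):\ \W(P_k,Q_k)\le\theta_k,\ k=1,2\big\}.
\end{equation}
Let $\Pi_n^*$ be the set of tests attaining the infimum, and put $\theta=\theta_1+\theta_2$. The oracle risk is $R^\circ=\min_\pi\Phi(\pi;P_1^\circ,P_2^\circ)$. The excess risk of a test is
\begin{equation}\label{eq:excess}
\cE(\pi)=\Phi(\pi;P_1^\circ,P_2^\circ)-R^\circ=\int\pi\,d(P_2^\circ-P_1^\circ)_++\int(1-\pi)\,d(P_1^\circ-P_2^\circ)_+ .
\end{equation}

\subsection{Profile function}

Whenever we discuss the profile function, $P_1^\circ$ and $P_2^\circ$ are absolutely continuous. Fix a Borel partition $\R^d=\Omega_1^\circ\cup\Omega_2^\circ$ with $f_1\ge f_2$ on $\Omega_1^\circ$ and $f_1\le f_2$ on $\Omega_2^\circ$. Let $\partial^\circ$ be the common boundary of the two sets. The oracle test $\ind_{\Omega_1^\circ}$ is optimal for a pair of distributions exactly when the pair belongs to
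\[
\mathcal S=\{(P_1,P_2):\ P_1\ge P_2\text{ on }\Omega_1^\circ,\ P_1\le P_2\text{ on }\Omega_2^\circ\}.
\]
The profile function of \cite{XGX} is
\[
\F_{n_1,n_2}=\inf_{(P_1,P_2)\in\mathcal S}\ \max_{k=1,2}\W(P_k,Q_k).
\]

\section{Lipschitz Reformulation and Optimal Tests}\label{sec:tests}

Theorem~1 of \cite{XGX} constructs robust optimal tests. To prove statements about every optimal test we need a complete description of $\Pi_n^*$. Let $\cL_\lambda$ be the set of $\lambda$-Lipschitz tests, and put
\[
J_n(\lambda)=\min_{\pi\in\cL_\lambda}\Phi(\pi;Q_1,Q_2).
\]
This is a convex, nonincreasing function of $\lambda\ge0$.

\begin{proposition}[All robust optimal tests]\label{prop:tests}
We have $V_n=\min_{\lambda\ge0}\{\lambda\theta+J_n(\lambda)\}$. A test $\pi$ belongs to $\Pi_n^*$ if and only if, for some minimizer $\lambda$, there are $\underline\pi,\overline\pi\in\cL_\lambda$ that attain $J_n(\lambda)$, agree on the training samples, and satisfy $\underline\pi\le\pi\le\overline\pi$.
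\end{proposition}

The formula for $V_n$ is a form of the equivalence in \cite{Zhu}. It shows that the radii act only through their sum.

\section{Radii Selection}\label{sec:radii}

\subsection{The matching constant}

Near a typical point, and at scale $n^{-1/d}$, the training samples look like two Poisson processes. Put $w_1=1$ and $w_2=1/c$. For $a_1,a_2\ge0$, let $\mu_1,\mu_2$ be independent, where $\mu_k$ is $w_k$ times a Poisson process of intensity $a_k/w_k$ on $\R^d$. Call the class with the smaller $a_k$ the \emph{minority}, choosing either class in case of a tie. Let $\xi$ be the minority measure minus the majority measure. Write $a=a_1\wedge a_2$ and $b=a_1\vee a_2$, and let $w$ be the weight $w_k$ of the majority.

For a cube $B$, let $\cK_H(B)$ be the set of $1$-Lipschitz functions from $\overline B$ to $[0,H]$. For a signed measure $\sigma$, put
\[
\sN_H(\sigma,B)=\sup_{\phi\in\cK_H(B)}\int_B\phi\,d\sigma .
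\]
With $\Lambda_L=[0,L)^d$, define
\begin{equation}\label{eq:Psi}
\Psi_H(a_1,a_2)=\lim_{L\to\infty}L^{-d}\,\E\,\sN_H(\xi,\Lambda_L),\qquad \Psi=\sup_{H>0}\Psi_H .
\end{equation}
By linear programming duality, $\Psi_H$ is the cost per unit volume of transporting the minority into the majority when unmatched mass pays a penalty $H$. No majority point may receive more than its own mass. By scaling, $\Psi$ is homogeneous of degree $1-1/d$, and it vanishes when $a=0$.

Let $v_d$ be the volume of the unit ball, and put $\gamma_d=\Gamma(1+1/d)v_d^{-1/d}$.

\begin{proposition}[Size of the matching constant]\label{prop:Psi}
The limit in \eqref{eq:Psi} exists and does not depend on the choice made at a tie. For $a>0$,
\begin{equation}\label{eq:NN}
\Psi(a_1,a_2)>\gamma_d\,a\,(b/w)^{-1/d}.
\end{equation}
Moreover, with $\delta=1-a/b$ and up to factors depending only on $d$ and $c$,
\begin{equation}\label{eq:order}
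\Psi(a_1,a_2)\asymp a\,b^{-1/d}\times
\begin{cases}1/\delta,&d=1,\\ \sqrt{\log(e/\delta)},&d=2,\\ 1,&d\ge3.\end{cases}
\end{equation}
\end{proposition}

\subsection{The critical radius}

Define
\[
T(H)=\int_{\R^d}\Psi_H(f_1,f_2)\,dx,\qquad t^*=\int_{\R^d}\Psi(f_1,f_2)\,dx=\sup_HT(H).
\]
We say that the overlap is \emph{nondegenerate} if $\{0<f_1\wedge f_2<f_1\vee f_2\}$ has positive Lebesgue measure. This holds for any two distinct, mutually absolutely continuous densities.

\begin{thm}[Critical radius]\label{thm:threshold}
Let $d\ge1$, and let $P_1^\circ,P_2^\circ$ be arbitrary. Almost surely, the following statements hold for every sequence of radii with $\theta\to0$ and $n^{1/d}\theta\to t\in[0,\infty]$.
\begin{itemize}
\item[(i)] If $t>0$, then
\[
V_n\to R^\circ-\sup_{H>0}\frac{(T(H)-t)_+}{H}.
\]
This limit equals $R^\circ$ if and only if $t\ge t^*$.
\item[(ii)] If $t>0$ and $t\ge t^*$, then $\sup_{\pi\in\Pi_n^*}\cE(\pi)\to0$.
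\item[(iii)] If $t<t^*$ and the overlap is nondegenerate, then $\liminf_n\sup_{\pi\in\Pi_n^*}\cE(\pi)>0$. If also $t>0$, then $\liminf_n\inf_{\pi\in\Pi_n^*}\cE(\pi)>0$.
\end{itemize}
In particular, for a nondegenerate overlap, $\sup_{\pi\in\Pi_n^*}\cE(\pi)\to0$ if and only if $t\ge t^*$.
\end{thm}

The radii may depend on the data. The case $t=\infty$ shows that $\theta\to0$ and $n^{1/d}\theta\to\infty$ give consistency for all pairs of distributions. No finite $t$ does so, because dilating both distributions by a factor $s$ multiplies $t^*$ by $s$.

The estimate \eqref{eq:order} decides when $t^*$ is finite. For $d\ge3$ the criterion is $\int g\,(f_1\vee f_2)^{-1/d}<\infty$, which is the integrability condition in \cite[Theorem~2]{XGX}.

\subsection{Exact asymptotics of the profile function}

Put $t^\circ=\int_{\R^d\setminus\partial^\circ}\Psi(f_1,f_2)\,dx$. Thus $t^\circ=t^*$ when the decision boundary is a null set.

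\begin{thm}[Profile function]\label{thm:profile}
For every $d\ge1$ and all densities, $\liminf_n n^{1/d}\,\F_{n_1,n_2}\ge t^\circ/2$ almost surely. Suppose that $d\ge2$ and that, for some $q>d/(d-1)$,
\begin{equation}\label{eq:moment}
\int(1+|x|)^q\,g\,dx<\infty\ \ \text{if }d\ge3,\qquad
\int(1+|x|)^q\log^q(e/\delta)\,g\,dx<\infty\ \ \text{if }d=2 .
\end{equation}
Then $t^\circ<\infty$ and
\[
n^{1/d}\,\F_{n_1,n_2}\to t^\circ/2\quad\text{in }L^1 .
\]
\end{thm}

So when $\partial^\circ$ is null, the choice $\theta_1=\theta_2=\F_{n_1,n_2}$ is asymptotically the critical one.

The exponent $d/(d-1)$ cannot be lowered. To see this, let $q<q'<d/(d-1)$ and $\Omega_2^\circ=\{x_1>0\}$. Spread masses $m_j=\eps4^{-jq'}$ of $P_1^\circ$ and $2m_j$ of $P_2^\circ$ uniformly on a ball around $4^je_1$, for $j\ge1$. Spread the remaining mass uniformly on a cube in $\Omega_1^\circ$, and take the balls so small that $t^*<\infty$. The integral in \eqref{eq:moment} is finite. For $n=\lceil1/m_j\rceil$, with probability bounded below, the $j$th ball contains a sample of class $1$ and none of class $2$. On this event $n^{1/d}\F_{n_1,n_2}$ is at least a constant times $4^jm_j^{1-1/d}$, which tends to infinity.

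On the line, \eqref{eq:order} shows that $t^\circ=\infty$ as soon as two smooth positive densities cross. The crossings then determine the profile function.

\begin{thm}[Profile function on the line]\label{thm:line}
Let $d=1$, and let $Z$ be a finite nonempty set. Suppose that $f_1,f_2$ are $C^1$ near each $z\in Z$, with $f_1(z)=f_2(z)>0$ and $f_1'(z)\ne f_2'(z)$. Suppose also that $\delta$ is bounded away from zero outside every neighborhood of $Z$, and that $\int e^{s|x|}g\,dx<\infty$ for all $s>0$. Then
\[
\frac n{\log n}\,\F_{n_1,n_2}\to\frac13\Big(\frac12-\frac1\pi\Big)\Big(1+\frac1c\Big)\sum_{z\in Z}\frac{f_1(z)}{|f_1'(z)-f_2'(z)|}\quad\text{in }L^1 .
\]
\end{thm}

Here the profile rule is slightly conservative, since by Theorem~\ref{thm:threshold} it is enough that $n\theta\to\infty$.

The case $P_1^\circ=P_2^\circ$ of Theorem~\ref{thm:profile} is the classical matching problem.

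\begin{corollary}[Matching for general densities]\label{cor:matching}
Let $d\ge3$. Let $P$ have a density $f$ and a finite moment of some order $q>d/(d-1)$. Let $Q_1,Q_2$ be the empirical distributions of two independent samples of size $n$ from $P$. Then, in $L^1$,
\[
n^{1/d}\,\W(Q_1,Q_2)\to\beta_d\int f^{1-1/d}dx,\qquad n^{1/d}\,\W(Q_1,P)\to\beta_d'\int f^{1-1/d}dx,
\]
where $\beta_d$ and $\beta_d'$ depend only on $d$.
\end{corollary}

\subsection{Comparison with the nearest-neighbor bound}\label{sec:compare}

Theorem~2 of \cite{XGX}, together with the inequality preceding it, asserts that
\[
\limsup_n n^{1/d}\,\E\,\F_{n_1,n_2}\le t^{\rm NN}:=\gamma_d\Big(c^{-1/d}\int_{\Omega_2^\circ}f_1f_2^{-1/d}+\int_{\Omega_1^\circ}f_2f_1^{-1/d}\Big).
\]
The constant is the cost of moving each misplaced sample to its nearest neighbor of the other class. The resulting pair of distributions need not lie in $\mathcal S$, because several samples can share a neighbor. By \eqref{eq:NN}, the true total cost $t^*$ exceeds $t^{\rm NN}$ whenever $0<t^{\rm NN}<\infty$. On the other hand, the two classes can share the cost, which explains the factor $\frac12$ in Theorem~\ref{thm:profile}.

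This factor does not always compensate. The densities $1\pm\eps x_1$ on $[-\frac12,\frac12]^d$ satisfy the hypotheses of \cite{XGX}, and $t^{\rm NN}$ stays bounded as $\eps\to0$. By \eqref{eq:order}, $t^\circ$ is at least of order $\sqrt{\log(1/\eps)}$ when $d=2$, and it is infinite when $d=1$. So the asserted bound fails for small $\eps$. Taking the cube as the sample space does not help, since this can only increase the profile function.

\section{Conclusions and Discussions}\label{sec:conc}

The Wasserstein minimax test passes from overfitting to consistency at the total radius $t^*n^{-1/d}$. Under the conditions of Theorem~\ref{thm:profile}, with a null decision boundary, the profile function selects this radius.

Theorem~\ref{thm:threshold} needs no regularity, but our results on the profile function leave out some cases. We prove only the lower bound of Theorem~\ref{thm:profile} when \eqref{eq:moment} fails, for example for planar densities that agree on a set of positive probability. The same is true on the line outside the setting of Theorem~\ref{thm:line}, for example for tangential crossings. We have no closed form for $\Psi$, and we have considered only the Euclidean cost. Estimating $t^*$ from data, and finding the radius with the fastest decay of the excess risk, are natural next problems.

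\begin{thebibliography}{99}\small
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4 (1984), 259--264.
\bibitem{AGGT} V. Armegioiu, M. Goldman, F. Grotto and D. Trevisan. Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717.
\bibitem{BB} F. Barthe and C. Bordenave. Combinatorial optimization over two random point sets. \emph{S\'eminaire de Probabilit\'es XLV}, Springer, 2013.
\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BKM} J. Blanchet, Y. Kang and K. Murthy. Robust Wasserstein profile inference and applications to machine learning. \emph{J. Appl. Probab.} 56 (2019).
\bibitem{DSS} S. Dereich, M. Scheutzow and R. Schottstedt. Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\bibitem{DY} V. Dobri\'c and J. E. Yukich. Asymptotics for transportation cost in high dimensions. \emph{J. Theoret. Probab.} 8 (1995).
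\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{Gao} R. Gao. Finite-sample guarantees for Wasserstein distributionally robust optimization: breaking the curse of dimensionality. arXiv:2009.04382.
\bibitem{GK} R. Gao and A. Kleywegt. Distributionally robust stochastic optimization with Wasserstein distance. \emph{Math. Oper. Res.} 48 (2023).
\bibitem{GXXX} R. Gao, L. Xie, Y. Xie and H. Xu. Robust hypothesis testing using Wasserstein uncertainty sets. \emph{NeurIPS}, 2018.
\bibitem{GM} N. Garc\'ia Trillos and R. Murray. A new analytical approach to consistency and overfitting in regularized empirical risk minimization. \emph{European J. Appl. Math.} 28 (2017).
\bibitem{HGT} M. Huesmann, M. Goldman and D. Trevisan. Asymptotics for random quadratic transportation costs. arXiv:2409.08612.
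\bibitem{HW} M. Huesmann and A. Wachtel. Asymptotic transportation cost of the optimal matching subject to different boundary conditions. arXiv:2611.17066.
\bibitem{LM} T. Le and J. Malick. Universal generalization guarantees for Wasserstein distributionally robust models. arXiv:2402.11981.
\bibitem{vLB} U. von Luxburg and O. Bousquet. Distance-based classification with Lipschitz functions. \emph{J. Mach. Learn. Res.} 5 (2004).
\bibitem{EK} P. Mohajerin Esfahani and D. Kuhn. Data-driven distributionally robust optimization using the Wasserstein metric. \emph{Math. Program.} 171 (2018).
\bibitem{XGX} L. Xie, R. Gao and Y. Xie. Robust hypothesis testing with Wasserstein uncertainty sets. arXiv:2105.14348.
\bibitem{Xu} Y. Xu. Random matching between distinct distributions in two dimensions. arXiv:2610.40509.
\bibitem{ZSO} Y. Zhai, S. Shen and Y. Ouyang. Average distance of random bipartite matching in one-dimensional space and networks. arXiv:2409.18292.
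\bibitem{Zhu} S. Zhu, L. Xie, M. Zhang, R. Gao and Y. Xie. Distributionally robust weighted $k$-nearest neighbors. \emph{NeurIPS}, 2022.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:tests}}

\subsection{Proof of Proposition~\ref{prop:tests}}

Let $V=\min_\lambda\{\lambda\theta+J_n(\lambda)\}$. For a test $\pi$, let $\pi_\lambda$ be its largest $\lambda$-Lipschitz minorant and $\pi^\lambda$ its smallest $\lambda$-Lipschitz majorant. Both lie in $\cL_\lambda$. By Lemma~\ref{lem:DRO}, the worst-case risk of $\pi$ is the minimum over $\lambda_1,\lambda_2\ge0$ of
\begin{align*}
&\lambda_1\theta_1+\lambda_2\theta_2+\E_{Q_1}[1-\pi_{\lambda_1}]+\E_{Q_2}[\pi^{\lambda_2}]\\
&\quad=\big\{\lambda_1\theta+\Phi(\pi_{\lambda_1};Q_1,Q_2)\big\}+(\lambda_2-\lambda_1)\theta_2+\E_{Q_2}[\pi^{\lambda_2}-\pi_{\lambda_1}]\\
&\quad=\big\{\lambda_2\theta+\Phi(\pi^{\lambda_2};Q_1,Q_2)\big\}+(\lambda_1-\lambda_2)\theta_1+\E_{Q_1}[\pi^{\lambda_2}-\pi_{\lambda_1}].
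\end{align*}
Both braces are at least $V$, both final terms are nonnegative, and one of the middle terms is nonnegative. Hence the worst-case risk is at least $V$. If it equals $V$, then at the minimum $\lambda_1=\lambda_2=\lambda$, both braces equal $V$, and $\pi_\lambda=\pi^\lambda$ on all samples. We can then take $\underline\pi=\pi_\lambda$ and $\overline\pi=\pi^\lambda$.

Conversely, let $\underline\pi\le\pi\le\overline\pi$ be as in the statement. Then $\pi_\lambda\ge\underline\pi$ and $\pi^\lambda\le\overline\pi$, so the worst-case risk is at most $V$. Such tests exist, since we may take $\underline\pi=\overline\pi$. \qed

\section{Proofs for Section~\ref{sec:radii}}

The letters $C$ and $\kappa$ denote positive constants that may change from line to line. Cubes are half-open, and $r_B$ is the side length of $B$. Define $\sD_H(\sigma,B)$ like $\sN_H(\sigma,B)$, using only functions that vanish on $\partial B$. Put
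\[
N_H(L)=\E\,\sN_H(\xi,\Lambda_L),\qquad D_H(L)=\E\,\sD_H(\xi,\Lambda_L).
\]
When the subscript $H$ is omitted from any of these symbols or from $\cK_H$, it is the diameter of the cube. Functions that are $1$-Lipschitz on disjoint cubes and vanish on their boundaries glue, after extension by zero, to a $1$-Lipschitz function on $\R^d$.

\subsection{Proof of Proposition~\ref{prop:Psi}}

\begin{lemma}\label{lem:basic}
The limit $\Psi_H$ exists, and
\begin{equation}\label{eq:sandwich}
D_H(L)\le L^d\Psi_H\le N_H(L)\le D_H(L)+2daH^2L^{d-1}.
\end{equation}
Moreover $D(L)\le L^d\Psi$ and $L^{-d}D(L)\to\Psi$. We have $\Psi_H\le aH$, and $\Psi_H$ is strictly increasing in $H$ if $a>0$.
\end{lemma}

\begin{proof}
Replacing $\phi$ by $\phi\wedge\dist(\cdot,\partial B)$ shows that, for positive measures $\mu$ and $\nu$,
\begin{equation}\label{eq:layer}
0\le\sN_H(\mu-\nu,B)-\sD_H(\mu-\nu,B)\le H\,\mu\{x\in B:\dist(x,\partial B)\le H\}.
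\end{equation}
This gives the last inequality in \eqref{eq:sandwich}. Gluing and restriction give
\[
\lfloor R/L\rfloor^dD_H(L)\le D_H(R)\le\lceil R/L'\rceil^dN_H(L').
\]
Letting $R\to\infty$, we get $\sup_LL^{-d}D_H(L)\le\inf_LL^{-d}N_H(L)$. The existence of the limit and \eqref{eq:sandwich} follow. So do the claims about $D$, since $D(L)=\sup_HD_H(L)$. The bound $\Psi_H\le aH$ is immediate.

Let $H'>H$. Call a minority point $y$ isolated if no majority point lies within distance $H'$ of it. Take the maximum of $\phi\in\cK_H(\Lambda_L)$ and the cones $(H'-|x-y|)_+$ at the isolated points. The values at majority points do not change, and the value at each isolated point becomes $H'$. Hence
$\Psi_{H'}\ge\Psi_H+(H'-H)\,a\exp(-v_dH'^db/w)$.
\end{proof}

The substitution $\phi\mapsto H-\phi$ gives
\begin{equation}\label{eq:flip}
\sN_H(\sigma,B)=\sN_H(-\sigma,B)+H\sigma(B).
\end{equation}
So the choice made at a tie affects neither $N_H(L)$ nor $\Psi_H$.

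\begin{lemma}\label{lem:chain}
Let $\mathcal D_j$ be the $j$th generation of dyadic subcubes of $\Lambda_L$. For $\phi\in\cK(\Lambda_L)$, a finite signed measure $\sigma$, and $J\ge0$,
\[
\int_{\Lambda_L}\phi\,d\sigma\le2\sqrt d\sum_{j=0}^J\ \sum_{B\in\mathcal D_j:\ \inf_B\phi>0}r_B\,\sigma(B)_++\sum_{B\in\mathcal D_J}\sN(\sigma,B).
\]
The last sum tends to zero as $J\to\infty$.
\end{lemma}

\begin{proof}
Let $\phi_j=\inf_B\phi$ on each $B\in\mathcal D_j$, and let $\phi_{-1}=0$. On $B\in\mathcal D_j$, the difference $\phi_j-\phi_{j-1}$ is a constant in $[0,2\sqrt d\,r_B]$, and it is zero if $\inf_B\phi=0$. On $B\in\mathcal D_J$ we have $\phi-\phi_J\in\cK(B)$. The last sum is at most $\sqrt d\,2^{-J}L\,|\sigma|(\Lambda_L)$.
\end{proof}

Put $\rho_1(\delta)=1/\delta$, $\rho_2(\delta)=\log(e/\delta)$, and $\rho_d(\delta)=1$ for $d\ge3$. If $s$ runs over a two-sided geometric progression of ratio at least $2$, then
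\begin{equation}\label{eq:geom}
\sum_s s^{1/d-1}(s\wedge\sqrt s)\,e^{-\kappa\delta^2s}\le C\rho_d(\delta).
\end{equation}
Lemma~\ref{lem:excess} gives $\E\,\xi(\Lambda_r)_+\le C(ar^d\wedge\sqrt{ar^d})\,e^{-\kappa\delta^2br^d}$. We use the entry $ar^d$ if $\delta\ge\frac12$, and \eqref{eq:geom} with $s=br^d$ otherwise. Together with Lemma~\ref{lem:chain}, this yields
\begin{equation}\label{eq:dom}
L^{-d}N(L)\le C\sum_{r\in L2^{\mathbb Z}}r^{1-d}\,\E\,\xi(\Lambda_r)_+\le Cab^{-1/d}\rho_d(\delta).
\end{equation}
Since $\Psi\le\liminf_LL^{-d}N(L)$, this proves the upper bound in \eqref{eq:order}, except for $d=2$ and small $\delta$.

\medskip\noindent\textbf{The strict lower bound.} Let $H\ge1$, and let $\phi$ be the distance to the majority points, truncated at $H$. The mean of $L^{-d}\int_{\Lambda_L}\phi\,d\xi$ is $a\int_0^He^{-v_dr^db/w}dr$. As $H\to\infty$, this tends to the right side of \eqref{eq:NN}.

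Now place at least $\kappa L^d$ disjoint balls of radius $2$ in $\Lambda_L$. Each has a fixed positive probability of the following event: it contains exactly one majority point $y$, this point is within distance $1$ of the center, and minority mass at least $4w$ lies within distance $\frac14$ of $y$. On this event, taking the maximum of $\phi$ and $(1-|x-y|)_+$ increases the integral by at least $2w-w$. The gain per unit volume does not depend on $H$, which proves \eqref{eq:NN}. It also gives the lower bound in \eqref{eq:order}, except for $d\le2$ and small $\delta$.

\medskip\noindent\textbf{Small $\delta$ in dimensions one and two.} By homogeneity let $b=1$. Put $Y_r=\sN(\xi-\E\xi,\Lambda_r)$, so that $\E Y_r-\sqrt d\,\delta r^{d+1}\le N(r)\le\E Y_r$. For large $r$,
\begin{equation}\label{eq:Y}
\E Y_r\ge\kappa r^{3/2}\quad(d=1),\qquad \E Y_r\asymp r^2\sqrt{\log r}\quad(d=2).
\end{equation}
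The first bound follows by testing with constants. For the second, apply Lemma~\ref{lem:AKT} to each process, conditionally on its number of points in $\Lambda_r$. The fluctuation of that number contributes $O(r^2)$. The two processes are then combined by the triangle inequality for the upper bound, and by Jensen's inequality for the lower bound.

For $d=2$, apply Lemma~\ref{lem:chain} with $r=1/\delta$ and $L=2^Jr$. It gives
\[
\Psi\le r^{-2}N(r)+C\sum_{j\ge0}e^{-\kappa4^j}\le C\sqrt{\log(1/\delta)}.
\]
For the lower bounds, extend an optimizer $\phi$ of $\sN(\xi,\Lambda_r)$ by $x\mapsto\sup_{y\in\Lambda_r}(\phi(y)-|x-y|)_+$. The extension vanishes outside the concentric cube of side $4r$, and it is independent of the points outside $\Lambda_r$. Hence
\[
(4r)^d\Psi\ge D(4r)\ge\E Y_r-C\delta r^{d+1}.
\]
Take $r=1/\delta$ if $d=2$, and $r=\eps/\delta^2$ with a small fixed $\eps$ if $d=1$. If $\delta=0$, let $r\to\infty$. \qed

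\subsection{Proof of Theorem~\ref{thm:threshold}}

Inside integrals over $x$, all Poisson quantities are evaluated at $a_k=f_k(x)$.

\begin{lemma}\label{lem:LLN}
Let $A$ be a Borel set on which $P_1^\circ$ and $P_2^\circ$ are absolutely continuous. Let $\mathsf G$ be $\sN$ or $\sD$, and let $B$ run over a grid of cubes of side $Ln^{-1/d}$. Then, almost surely and in $L^1$,
\[
n^{1/d}\sum_B\mathsf G_{Hn^{-1/d}}\big((Q_1-Q_2)|_A,B\big)\to L^{-d}\int_A\E\,\mathsf G_H(\mu_1-\mu_2,\Lambda_L)\,dx .
\]
The same holds with the two classes interchanged.
\end{lemma}

\begin{proof}
The left side is an $H$-Lipschitz function of $(Q_1-Q_2)|_A$ in the total variation norm. By McDiarmid's inequality and the Borel--Cantelli lemma, it suffices to treat its mean.

Let $\bar f_k$ be obtained by averaging $f_k\ind_A$ over each cube, so that $\bar f_k\to f_k\ind_A$ in $L^1$. Let $\tilde Q_k$ be $w_k/n$ times a Poisson process of intensity $n\bar f_k/w_k$. We couple it with $Q_k|_A$ by first Poissonizing the sample size and then changing the intensity. The expected total variation distance is at most $o(1)+\|\bar f_k-f_k\ind_A\|_1$.

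With $\tilde Q_k$ in place of $Q_k|_A$, scaling shows that the mean is $L^{-d}\int G(\bar f_1,\bar f_2)\,dx$, where $G(a_1,a_2)=\E\,\mathsf G_H(\mu_1-\mu_2,\Lambda_L)$. The function $G$ is Lipschitz by the same coupling, and $G(0,0)=0$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:J}
Almost surely, $J_n(\ell n^{1/d})\to R^\circ-\ell\,T(1/\ell)$ locally uniformly in $\ell\in(0,\infty)$. Almost surely, for every sequence $\lambda_n=o(n^{1/d})$ and $k=1,2$,
\begin{equation}\label{eq:unif}
\sup_{\pi\in\cL_{\lambda_n}}\Big|\int\pi\,d(Q_k-P_k^\circ)\Big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\ell n^{1/d}$. Suppose that a Borel set $A$ meets $K$ cubes of a grid of side $s$. Approximating $\pi$ by a constant on each cube and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:dev}
\E\sup_{\pi\in\cL_\lambda}\Big|\int_A\pi\,d(Q_k-P_k^\circ)\Big|\le2\sqrt d\,\lambda s+\sqrt{K/n_k}.
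\end{equation}
By McDiarmid's inequality, the supremum minus its mean tends to zero almost surely. Take $A=[-R,R]^d$ and $s=\ell^{-1/2}n^{-1/d}$. The upper limit of the supremum over the whole space is then at most $2\sqrt{d\ell}+CR^{d/2}\ell^{d/4}+2P_k^\circ(A^c)$. Letting $\ell\to0$ and then $R\to\infty$ proves \eqref{eq:unif}.

Now fix $\ell=1/H$, and put $S(\sigma)=\sup_{\pi\in\cL_\lambda}\int\pi\,d\sigma$. Then $J_n(\lambda)=1-S(Q_1-Q_2)$. Let $A_0$ be a Lebesgue null set carrying the singular parts of both distributions. Put
\[
\sigma_n=(Q_1-Q_2)|_{A_0^c},\qquad \tau=(P_1^\circ-P_2^\circ)|_{A_0}.
\]
By gluing and restriction, $HS(\sigma_n)$ lies between the two sums of Lemma~\ref{lem:LLN} for $A=A_0^c$. By \eqref{eq:sandwich}--\eqref{eq:flip}, both of their limits are within $CH^2/L$ of $T(H)+H\int(f_1-f_2)_+$. Letting $L\to\infty$ gives
\[
S(\sigma_n)\to T(H)/H+\int(f_1-f_2)_+\,dx .
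\]

It remains to add the singular part. A compact null set meets only $o(n)$ grid cubes of side $\eps n^{-1/d}$. So \eqref{eq:dev} and inner regularity give $S(Q_1-Q_2)=S(\sigma_n+\tau)+o(1)$. Clearly $S(\sigma_n+\tau)\le S(\sigma_n)+\tau_+(\R^d)$. For the converse, choose disjoint compact sets $K_\pm\subset A_0$ carrying all but $\eps$ of $\tau_\pm$. Replace $\pi\in\cL_\lambda$ by
\[
\max\big\{\pi\wedge\lambda\dist(\cdot,K_-),\ 1-\lambda\dist(\cdot,K_+)\big\}\in\cL_\lambda .
\]
For large $n$ this test equals $1$ on $K_+$ and $0$ on $K_-$. It differs from $\pi$ only within distance $1/\lambda$ of $K_+\cup K_-$, a set whose $|\sigma_n|$-measure tends to zero. Hence $S(\sigma_n+\tau)\ge S(\sigma_n)+\tau_+(\R^d)-2\eps-o(1)$.

Since $1-R^\circ=\int(f_1-f_2)_++\tau_+(\R^d)$, we obtain the limit for all rational $\ell$. Convexity of $J_n$ and monotonicity of $T$ extend it locally uniformly to all $\ell>0$.
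\end{proof}

We now prove the theorem. Let $v(t)$ be the limit claimed in (i), defined also for $t=0$. Lipschitz tests approximate the oracle risk and $\theta\to0$, so $\limsup V_n\le R^\circ$. Using also $\lambda=n^{1/d}/H$ in Proposition~\ref{prop:tests}, we get
\begin{equation}\label{eq:limsupV}
\limsup V_n\le v(t)\le R^\circ .
\end{equation}
Take any $\pi_n\in\Pi_n^*$, with $\lambda_n,\underline\pi_n,\overline\pi_n$ as in Proposition~\ref{prop:tests}. It suffices to argue along subsequences on which $\lambda_nn^{-1/d}\to\ell\in[0,\infty]$. Since $\lambda_n\theta\le V_n\le1$, we have $\ell\le1/t$. If $\ell=0$, then \eqref{eq:unif} gives
\begin{equation}\label{eq:case0}
R^\circ\le\Phi(\pi_n;P_1^\circ,P_2^\circ)\le\E_{P_1^\circ}[1-\underline\pi_n]+\E_{P_2^\circ}[\overline\pi_n]\le V_n+o(1).
\end{equation}
If $0<\ell<\infty$, then $t<\infty$ and Lemma~\ref{lem:J} gives
\begin{equation}\label{eq:case1}
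V_n\to R^\circ+\ell\,\big(t-T(1/\ell)\big).
\end{equation}

\medskip\noindent\textbf{Parts (i) and (ii).} For $t>0$ these are the only two cases. In both, $\liminf V_n\ge v(t)$, which proves (i). Under the hypotheses of (ii) we have $T(H)<t$ for all $H$, because by Lemma~\ref{lem:basic} the finite function $T$ is either zero or strictly increasing. So \eqref{eq:case1} would contradict \eqref{eq:limsupV}. Hence $\ell=0$, and \eqref{eq:case0} gives $\cE(\pi_n)\to0$.

\medskip\noindent\textbf{Part (iii).} Now $v(t)<R^\circ$, so \eqref{eq:limsupV} and \eqref{eq:case0} exclude $\ell=0$. By symmetry we may assume that $\{0<f_1<f_2\}$ has positive measure.

Suppose that $1/M<\ell<M$ for an integer $M$. If a sample $y$ of class $1$ has no sample of class $2$ within distance $1/\lambda_n$, then $\underline\pi_n(y)=1$. Otherwise, taking the maximum with $1-\lambda_n|x-y|$ would lower the empirical risk. Let $A_n$ be the set of points that have a sample of class $1$ within distance $n^{-1/d}/(2M)$ and no sample of class $2$ within distance $2Mn^{-1/d}$. For large $n$ we have $\pi_n\ge\underline\pi_n\ge\frac12$ on $A_n$. By \eqref{eq:excess},
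\[
\cE(\pi_n)\ge\frac12\int_{A_n}\min\{(f_2-f_1)_+,1\}\,dx .
\]
By Lebesgue's differentiation theorem, for almost every $x$,
\[
\mathbb P(x\in A_n)\to\big(1-e^{-v_d(2M)^{-d}f_1(x)}\big)\,e^{-cv_d(2M)^df_2(x)}.
\]
So the mean of the integral has a positive limit. Moving one sample changes the integral by $O(1/n)$, so it converges almost surely to that limit. Hence $\liminf\cE(\pi_n)>0$. This proves (iii) for $t>0$.

For $t=0$ we must also consider $\ell=\infty$. Take the smallest and the largest members of $\cL_{\lambda_n}$ that agree with $\pi_n$ on the samples. They equal $0$ and $1$, respectively, outside the $1/\lambda_n$-neighborhood of the samples, whose volume tends to zero. By Proposition~\ref{prop:tests}, some optimal test equals $\ind_{\{f_1<f_2\}}$ outside this neighborhood. Its excess risk is at least $\int|f_1-f_2|-o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:profile}}

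The lower bound will involve $D(L)$ and the upper bound $N(L)$. The next lemma shows that they agree to first order. Its proof uses concentration to fix the boundary values of a near-optimal function, and then reflection to glue copies of it.

\begin{lemma}\label{lem:ND}
If $d\ge3$, or if $d=2$ and $a<b$, then $L^{-d}N(L)\to\Psi$.
\end{lemma}

\begin{proof}
Since $N\ge D$, only the upper bound is needed. Constants may depend on $a$ and $b$.

\emph{Step 1: deterministic boundary values.} We claim that for every fixed $\chi\in\cK(\Lambda_L)$,
\begin{equation}\label{eq:reflect}
\E\sup\Big\{\int_{\Lambda_L}\phi\,d\xi:\ \phi\in\cK(\Lambda_L),\ \phi=\chi\text{ on }\partial\Lambda_L\Big\}\le L^d\Psi .
\end{equation}
Extend $\chi$ to $\R^d$ by repeated reflection in the faces of $\Lambda_L$. Tile $\Lambda_{mL}$ by $m^d$ cubes of side $L$. On each tile choose an optimal function whose boundary values are those of the extended $\chi$. These functions agree on common faces, so they glue to an element of $\cK_H(\Lambda_{mL})$ with $H=\sqrt dL$. The law of $\xi$ is invariant under reflections, so each tile contributes the left side of \eqref{eq:reflect} in expectation. That quantity is therefore at most $m^{-d}N_H(mL)$, which tends to $L^d\Psi_H\le L^d\Psi$ as $m\to\infty$.

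\emph{Step 2: functions close to $\chi$.} Fix $\eps\in(0,1)$. Let $Z_\chi$ be the supremum of $\int\phi\,d\xi$ over those $\phi\in\cK(\Lambda_L)$ with $\chi\le\phi\le\chi+\eps^2L$. Write such a function as $\phi=\tilde\phi+\psi$, where
\[
\tilde\phi=\phi\wedge\big(\chi+\eps\dist(\cdot,\partial\Lambda_L)\big).
\]
Then $\tilde\phi/(1+\eps)$ lies in $\cK(\Lambda_L)$ and has boundary values $\chi/(1+\eps)$. Also $\psi/3\in\cK(\Lambda_L)$, and $\psi$ vanishes at distance more than $\eps L$ from $\partial\Lambda_L$. So at most $2d\eps(L/r)^d$ dyadic cubes of side $r$ satisfy $\inf_B\psi>0$. We apply \eqref{eq:reflect} to the first part, and Lemma~\ref{lem:chain} with \eqref{eq:dom} to the second. This gives
\begin{equation}\label{eq:Z}
\E Z_\chi\le\big((1+\eps)\Psi+C\eps\big)L^d .
\end{equation}

\emph{Step 3: $d\ge3$.} By scaling and the Arzel\`a--Ascoli theorem, $\cK(\Lambda_L)$ has a finite $\eps^2L/2$-net in the uniform norm whose size depends only on $\eps$ and $d$. Replace each element $\chi'$ of the net by $\chi=(\chi'-\eps^2L/2)_+$. The classes of Step~2 then cover $\cK(\Lambda_L)$, so $\sN(\xi,\Lambda_L)=\max_\chi Z_\chi$.

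Adding one point changes $Z_\chi$ by at most $CL$. The Poincar\'e inequality for Poisson processes gives $\Var Z_\chi\le CL^{d+2}$. Therefore
\[
N(L)\le\max_\chi\E Z_\chi+\sum_\chi\sqrt{\Var Z_\chi}\le\big((1+\eps)\Psi+C\eps\big)L^d+C_\eps L^{1+d/2}.
\]
Since $1+d/2<d$, we conclude by letting $L\to\infty$ and then $\eps\to0$.

\emph{Step 4: $d=2$ and $a<b$.} If $\phi\in\cK(\Lambda_L)$ and $\max\phi>\eps^2L$, then $\int\phi\,dx\ge\kappa\eps^6L^3$. Hence
\[
\sN(\xi,\Lambda_L)\le Z_0+\big(Y_L-\kappa(b-a)\eps^6L^3\big)_+ ,
\]
where $Y_L=\sN(\xi-\E\xi,\Lambda_L)$. The upper bound in \eqref{eq:Y} holds for all fixed $a$ and $b$. With the Poincar\'e inequality it gives $\E Y_L^2\le CL^4\log L$. Since $(y-s)_+\le y^2/(4s)$ for $s>0$, the last term has mean $O(L\log L)$. Now apply \eqref{eq:Z} with $\chi=0$.
\end{proof}

We turn to the samples, and assume until the end of the proof that $\partial^\circ\ne\emptyset$. Put
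\[
\xi_n=(Q_1-Q_2)|_{\Omega_2^\circ}+(Q_2-Q_1)|_{\Omega_1^\circ}.
\]
The minority mass is $Q_1|_{\Omega_2^\circ}+Q_2|_{\Omega_1^\circ}$, and its mean is $g\,dx$.

For a Borel set $E$, define $\F(E)$ like the profile function, with $Q_k|_E$ in place of $Q_k$ and with $P_k$ of the same mass as $Q_k|_E$. Then $\F(\R^d)=\F_{n_1,n_2}$, and $\F$ is subadditive over disjoint sets. Moving minority mass just across $\partial^\circ$ shows that $\F(E)$ is at most the integral of $\dist(\cdot,\partial^\circ)$ against the minority mass in $E$.

We use a system of dyadic cubes with sides in $r_02^{\mathbb Z}$ that has a vertex $z\in\partial^\circ$ at every scale. Call a cube \emph{inner} if its closure misses $\partial^\circ$. The closure of an inner cube lies in $\Omega_1^\circ$ or in $\Omega_2^\circ$. Every cube has an ancestor that is not inner.

\begin{lemma}\label{lem:scheme}
Let $\cB$ be a family of disjoint cubes whose closures miss $\partial^\circ$. Then
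\begin{equation}\label{eq:lower}
\F_{n_1,n_2}\ge\frac12\sum_{B\in\cB}\sD(\xi_n,B).
\end{equation}
If the cubes belong to the dyadic system and $E\subset\bigcup\cB$, then
\begin{equation}\label{eq:upper}
\F(E)\le\frac12\sum_{B\in\cB}\sN(\xi_n|_E,B)+2\sqrt d\sum_{B'}r_{B'}\,\xi_n(B'\cap E)_+ ,
\end{equation}
where $B'$ runs over the inner cubes that contain a member of $\cB$.
\end{lemma}

\begin{proof}
Glue optimizers of $\sD(\xi_n,B)$, with sign $+$ in $\Omega_2^\circ$ and sign $-$ in $\Omega_1^\circ$, using zero on cubes without samples. This gives a bounded $1$-Lipschitz function $\alpha$. For $(P_1,P_2)\in\mathcal S$ we have $\int\alpha\,d(P_1-P_2)\le0$. Hence
\[
\sum_B\sD(\xi_n,B)=\int\alpha\,d(Q_1-Q_2)\le\W(P_1,Q_1)+\W(P_2,Q_2),
\]
which proves \eqref{eq:lower}.

For \eqref{eq:upper}, consider only the samples in $E$. In each $B\in\cB$, pair the two classes by Lemma~\ref{lem:partial}, and move paired masses to their midpoint, where they cancel. Each class pays at most $\frac12\sN(\xi_n|_E,B)$. Then go up the dyadic tree. In each inner cube $B'$, pair what is left from its children as far as possible, so that the unpaired minority mass is $\xi_n(B'\cap E)_+$. If the parent of $B'$ is not inner, move this mass just across $\partial^\circ$. Mass that is left over from $B'$ and handled at its parent travels at most $2\sqrt d\,r_{B'}$, up to an arbitrarily small error. In the end every uncancelled mass of class $k$ lies in $\Omega_k^\circ$, as required.
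\end{proof}

\begin{lemma}\label{lem:coarse}
Let $E\subset z+[-R,R]^d$, let $\delta\ge\delta_0\ge0$ on $E$, and put $m=\int_Eg$. Summing over the inner cubes with $r_B\ge r_0$, we have
\[
\sum_Br_B\,\E\,\xi_n(B\cap E)_+\le\frac Cn\sum_{s\in2^{\mathbb Z},\ s\le nm}\min\Big\{R\Big(\frac{nm}s\Big)^{1-1/d},\ R^dr_0^{1-d}\Big\}(s\wedge\sqrt s)\,e^{-\kappa\delta_0^2s}.
\]
\end{lemma}

\begin{proof}
Group the cubes according to the $s\in2^{\mathbb Z}$ for which $n\int_{B\cap E}g\in[s,2s)$. By Lemma~\ref{lem:excess}, each cube in this group satisfies
$\E\,\xi_n(B\cap E)_+\le Cn^{-1}(s\wedge\sqrt s)e^{-\kappa\delta_0^2s}$.

An inner cube does not touch $z$. So if it meets $E$, it has side at most $R$ and lies in $z+[-2R,2R]^d$. No cube of a group contains two disjoint cubes of the same group. Hence the cubes of the group inside a maximal one are nested, and their sides sum to at most twice its side. There are at most $nm/s$ maximal cubes, and their total volume is at most $(4R)^d$. By H\"older's inequality their sides sum to at most $4R(nm/s)^{1-1/d}$. Since $r_B\ge r_0$, they also sum to at most $(4R)^dr_0^{1-d}$.
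\end{proof}

We now prove the theorem. Let $r_0=Ln^{-1/d}$, and let $\cB$ consist of all inner cubes of side $r_0$. Apply Lemma~\ref{lem:LLN} with $H=\sqrt dL$ to the interiors of $\Omega_1^\circ$ and $\Omega_2^\circ$. The cubes that are not inner contribute at most $H$ times the empirical mass of $\{0<\dist(\cdot,\partial^\circ)\le\sqrt d\,r_0\}$, which tends to zero. Thus, almost surely and in $L^1$,
\begin{equation}\label{eq:fine}
n^{1/d}\sum_{B\in\cB}\sD(\xi_n,B)\to\int_{\R^d\setminus\partial^\circ}\frac{D(L)}{L^d}\,dx,\qquad
n^{1/d}\sum_{B\in\cB}\sN(\xi_n,B)\to\int_{\R^d\setminus\partial^\circ}\frac{N(L)}{L^d}\,dx .
\end{equation}
The lower bound of the theorem follows from \eqref{eq:lower}, Lemma~\ref{lem:basic} and Fatou's lemma.

For the upper bound let $d\ge2$, assume \eqref{eq:moment}, and use \eqref{eq:upper} with $E=\bigcup\cB$. The complement of $E$ lies within distance $\sqrt d\,r_0$ of $\partial^\circ$, so $\E\,\F(E^c)=o(n^{-1/d})$. To bound the second sum in \eqref{eq:upper}, split the space, up to a null set, into the sets
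\[
E_{ij}=\{x:\ 2^i\le\rho_d(\delta(x))<2^{i+1},\ 2^j\le1+|x|<2^{j+1}\},\qquad i,j\ge0,
\]
and use subadditivity of the positive part. By \eqref{eq:moment}, $m_{ij}=\int_{E_{ij}}g\le C2^{-q(i+j)}$. By Lemma~\ref{lem:coarse}, $n^{1/d}$ times the expected contribution of $E_{ij}$ is at most
\[
C\sum_{s\in2^{\mathbb Z}}\min\big\{2^j(m_{ij}/s)^{1-1/d},\ 2^{jd}L^{1-d}\big\}(s\wedge\sqrt s)\,e^{-\kappa\delta_{ij}^2s},\qquad\delta_{ij}=\inf_{E_{ij}}\delta .
\]
Each term tends to zero as $L\to\infty$. By \eqref{eq:geom}, the sum with the first entry of the minimum is at most $C2^{i+j}m_{ij}^{1-1/d}$. This is summable in $i$ and $j$ because $q(1-1/d)>1$. Dominated convergence and \eqref{eq:fine} give
\[
\limsup_n n^{1/d}\,\E\,\F_{n_1,n_2}\le\frac12\int_{\R^d\setminus\partial^\circ}\frac{N(L)}{L^d}\,dx+\eta(L),\qquad\eta(L)\to0\ \text{ as }L\to\infty .
\]
By \eqref{eq:dom}, the integrand is at most $Cg^{1-1/d}\rho_d(\delta)$. By H\"older's inequality, the integral of this function over $E_{ij}$ is at most $C2^{i+j}m_{ij}^{1-1/d}$, so it is integrable. For $d=2$, condition \eqref{eq:moment} forces $\delta>0$ almost everywhere. Lemma~\ref{lem:ND} therefore shows that the right side tends to $t^\circ/2<\infty$. Since $\F_{n_1,n_2}\ge0$, this bound on the mean and the lower bound together imply convergence in $L^1$.

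Finally, suppose that $\partial^\circ=\emptyset$. Then one of the sets $\Omega_k^\circ$ is empty, $f_1=f_2$ almost everywhere, and $\mathcal S=\{P_1=P_2\}$. Use $\{0\}$ in place of $\partial^\circ$. The lower bound is unchanged. In the upper bound, move the unpaired mass of both classes, and all samples in $E^c$, to the origin. They cancel there because the total masses agree. The additional cost is bounded by the same error terms with $-\xi_n$ in place of $\xi_n$, and these obey the same estimates because $f_1=f_2$. \qed

\subsection{Proof of Theorem~\ref{thm:line}}

Let $X$ be a Brownian motion with drift $1$, started at $0$. Put $\mathcal N_L=\sN(-dX,[0,L])$ and $\mathcal D_L=\sD(-dX,[0,L])$, the integrals being defined by integration by parts.

\begin{lemma}\label{lem:BM}
Both $\E\,\mathcal D_L/L$ and $\E\,\mathcal N_L/L$ tend to $m_*=\frac12-\frac1\pi$ as $L\to\infty$.
\end{lemma}

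\begin{proof}
\emph{Step 1: level sets.} We have $\mathcal D_L=\sup\int_0^L\phi'X\,ds$ over $\phi\ge0$ with $|\phi'|\le1$ and $\phi(0)=\phi(L)=0$. The derivatives $\phi'$ are exactly the functions bounded by $1$ whose integral against every bounded nondecreasing function is nonpositive. By the Hahn--Banach theorem, $\mathcal D_L=\inf_G\int_0^L|X-G|\,ds$ over nondecreasing $G$. Put
\[
m_y=\min_{0\le\tau\le L}\big|\{s\in[0,L]:X_s>y\}\,\triangle\,(\tau,L]\big| .
\]
The layer-cake formula gives $\int|X-G|\,ds\ge\int_\R m_y\,dy$. Conversely, $\int\phi'\ind_{(\tau,L]}\le0$ implies $\int\phi'\ind_{\{X>y\}}\le m_y$, and integrating in $y$ gives $\mathcal D_L\le\int m_y\,dy$. So $\mathcal D_L=\int_\R m_y\,dy$.

Let $m(s)$ be the variable $m_0$ for the horizon $s$ in place of $L$. It is nondecreasing in $s$, and equals a limit $m$ once $s$ exceeds the last zero of $X$. The levels $y<0$ contribute at most $\int_0^\infty X_-\,ds$, which has finite mean. For $y>0$, apply the strong Markov property at the hitting time of $y$. For every fixed $s<L$ this gives
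\[
\E m(s)\cdot\E\max_{[0,L-s]}X\le\E\int_0^\infty m_y\,dy\le\E m\cdot\E\max_{[0,L]}X .
\]
Hence $\E\,\mathcal D_L/L\to\E m$.

\emph{Step 2: free boundary values.} Let $G$ be nondecreasing with values in $[0,(X_L)_+]$. For $\phi\in\cK([0,L])$, integration by parts gives $-\int\phi\,dX\le L(X_L)_-+\int|X-G|\,ds$. Truncating a nearly optimal $G$ from Step~1 to this range, we get
\[
\mathcal D_L\le\mathcal N_L\le\mathcal D_L+\int_0^LX_-\,ds+\int_0^L(X-X_L)_+\,ds+L(X_L)_- .
\]
The last three terms have bounded means, the second by time reversal.

\emph{Step 3: the constant.} Let $A^\pm_s$ be the times spent above and below $0$ up to time $s$. Then $m=A^-_\infty-\sup_s(A^-_s-A^+_s)$, and the supremum may be taken over the zeros of $X$.

The resolvent density of $X$ at $(0,0)$ is $(1+2p)^{-1/2}$, so the inverse local time at $0$ has Laplace exponent $\sqrt{1+2p}$. In particular, the total local time $e$ is exponential with mean $1$. By Girsanov's theorem, the finite excursions are symmetric in sign. So, in the local time scale, $A^+$ and $A^-$ are independent subordinators with exponent $\frac12(\sqrt{1+2p}-1)$, observed until the independent time $e$. In particular $\E A^-_\infty=\frac12$.

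The difference $Y$ of the two subordinators is a symmetric L\'evy process with $\E e^{ixY_l}=e^{-l(\zeta(x)-1)}$, where $\zeta(x)=\operatorname{Re}\sqrt{1+2ix}$. Therefore
\[
\E(Y_l)_+=\frac1\pi\int_0^\infty\big(1-e^{-l(\zeta(x)-1)}\big)\frac{dx}{x^2}.
\]
Lemma~\ref{lem:Spitzer} and Frullani's integral give
\[
\E\sup_{l<e}Y_l=\frac1\pi\int_0^\infty\frac{\log\zeta(x)}{x^2}\,dx=\frac1\pi\int_0^\infty\frac{dv}{\cosh^2v}=\frac1\pi .
\]
Here we substituted $x=\sinh v\cosh v$, so that $\zeta=\cosh v$, and integrated by parts. Thus $\E m=m_*$.
\end{proof}

We now prove the theorem. Constants may depend on the densities. Each $z\in Z$ is an isolated point of $\partial^\circ$. Letting $r_0\to0$ in Lemmas~\ref{lem:scheme} and~\ref{lem:coarse} shows that, for $E$ as in Lemma~\ref{lem:coarse},
\begin{equation}\label{eq:line}
\E\,\F(E)\le\frac{CR}n\min\{nm,\ \sqrt{nm},\ 1/\delta_0\}.
\end{equation}

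\medskip\noindent\textbf{Step 1: negligible regions.} Remove small fixed neighborhoods of the points of $Z$, and split the rest according to $2^j\le1+|x|<2^{j+1}$. The $j$th piece has $m_j\le C_se^{-s2^j}$ for every $s$. By \eqref{eq:line}, the total expected cost of these pieces is at most $C\sum_j2^j\min\{m_j,1/n\}=o(n^{-1}\log n)$.

On each side of $z\in Z$, split the neighborhood into the dyadic intervals $I_i$ at distance between $2^{-i-1}$ and $2^{-i}$ from $z$. On $I_i$, the parameters $R$, $m$ and $\delta_0$ are all of order $2^{-i}$. So $\E\,\F(I_i)\le Cn^{-1}\min\{1,\sqrt{n8^{-i}}\}$. Call $I_i$ \emph{main} if
\[
\log\log n\le i\le\tfrac13\log_2n-\log\log n .
\]
The other intervals cost $O(n^{-1}\log\log n)$ in total.

\medskip\noindent\textbf{Step 2: Brownian approximation.} Fix $L$. Divide each main $I_i$ into dyadic intervals of length $r_i\in[L4^i/n,2L4^i/n)$, and let $\cB$ be the resulting family. Uniformly over the main intervals, $2^ir_i\to0$ and $nr_i\to\infty$. For $B=[x,x+r_i)\in\cB$ near $z$, put
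\[
h=|f_1(x)-f_2(x)|,\qquad\sigma_z^2=(1+1/c)f_1(z),\qquad u=\frac{\sigma_z^2}{nh^2},\qquad L_B=\frac{r_i}u .
\]
Then $L_B\in[\kappa L,CL]$, and $|f_1-f_2|=h(1+o(1))$ on $B$.

The process $s\mapsto-\xi_n([x,x+us))/(hu)$ on $[0,L_B]$ has mean $s+o(1)$, variance $s+o(1)$, and jumps of size $O(h)=o(1)$. By Donsker's theorem for the local empirical process, it converges to $X$ along any sequence of intervals for which $L_B$ converges. Its supremum norm is bounded in $L^2$ by Doob's inequality. Both functionals are Lipschitz in the path for the uniform norm, and continuous in the length of the interval. Hence, uniformly in $B$,
\[
\E\,\sN(\xi_n,B)=hu^2\big(\E\,\mathcal N_{L_B}+o(1)\big)=\frac{\sigma_z^2\,r_i}{nh}\Big(\frac{\E\,\mathcal N_{L_B}}{L_B}+o(1)\Big),
\]
and likewise for $\sD$. On each side of $z$, the sum of $r_i/h$ over $\cB$ is equivalent to $\log n/(3|f_1'(z)-f_2'(z)|)$.

Let $K$ be the constant in the theorem. By Lemma~\ref{lem:BM}, as $n\to\infty$ and then $L\to\infty$,
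\[
\frac n{2\log n}\sum_{B\in\cB}\E\,\sN(\xi_n,B)\to K,\qquad\frac n{2\log n}\sum_{B\in\cB}\E\,\sD(\xi_n,B)\to K .
\]

\medskip\noindent\textbf{Step 3: conclusion.} Apply \eqref{eq:upper} to each main $I_i$. By Lemma~\ref{lem:excess}, the mean of its second sum is at most
\[
\frac Cn\sum_{r=2^jr_i,\ j\ge0}2^{-i}\sqrt{nr}\,e^{-\kappa4^{-i}nr}\le\frac Cn\sum_{j\ge0}\sqrt{2^jL}\,e^{-\kappa2^jL}.
\]
There are $O(\log n)$ main intervals, and the last series tends to zero as $L\to\infty$. Hence $\limsup\,(n/\log n)\,\E\,\F_{n_1,n_2}\le K$.

For the lower bound use \eqref{eq:lower}. Adding or removing a sample in a main $I_i$ changes $\sum_B\sD(\xi_n,B)$ by at most $Cr_i/n$, and other samples have no effect. By the Efron--Stein inequality, the variance of this sum is at most $Cn^{-1}\sum_i2^{-i}r_i^2\le CL^2/n^2$. So, for every $\eps>0$, we have $(n/\log n)\F_{n_1,n_2}\ge K-\eps$ with probability tending to one. The two bounds imply convergence in $L^1$. \qed

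\subsection{Proof of Corollary~\ref{cor:matching}}

Take $P_1^\circ=P_2^\circ=P$, $c=1$ and $\Omega_2^\circ=\emptyset$. Then $\mathcal S=\{P_1=P_2\}$. The triangle inequality and the midpoint construction give $\F_{n,n}=\frac12\W(Q_1,Q_2)$. Theorem~\ref{thm:profile} and homogeneity give the first limit, with $\beta_d=\Psi(1,1)$.

For the second limit, replace $Q_2$ by $P$, and replace $\mu_2$ by its mean $a_2\,dx$, throughout the proof of Theorem~\ref{thm:profile}. That proof does not use the strict inequalities of Lemma~\ref{lem:basic} and Proposition~\ref{prop:Psi}. The process $\xi$ is still invariant under translations and reflections, and it still satisfies the variance bound in Lemma~\ref{lem:ND}. In Lemma~\ref{lem:LLN} we take $\tilde Q_2=\bar f_2\,dx$. Lemmas~\ref{lem:partial} and~\ref{lem:excess} are stated so as to cover this case, and all other steps are unchanged. \qed

\section{Auxiliary Results}

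\subsection{Partial transport}

\begin{lemma}\label{lem:partial}
Let $\mu,\nu$ be finite measures on a cube $B$. There is a plan $\gamma$ of total mass $\mu(B)\wedge\nu(B)$, with marginals at most $\mu$ and $\nu$, such that $\int|x-y|\,d\gamma\le\sN(\mu-\nu,B)$.
\end{lemma}

\begin{proof}
By weak approximation we may assume finite supports. Let $H$ be the diameter of $B$. Minimize the transport cost plus $H$ times the unmatched mass of $\mu$. Since no distance exceeds $H$, some minimizer has the largest possible mass.

The dual linear program maximizes $\int u\,d\mu-\int v\,d\nu$ subject to $u(x)-v(y)\le|x-y|$, $u\le H$ and $v\ge0$. For a feasible pair, the function $\phi(x)=H\wedge\min_y\{v(y)+|x-y|\}$ lies in $\cK(B)$. It satisfies $\phi\ge u$ on the support of $\mu$ and $\phi\le v$ on the support of $\nu$. So the optimal value is at most $\sN(\mu-\nu,B)$.
\end{proof}

\subsection{Excess mass}

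\begin{lemma}\label{lem:excess}
Let $Z_1,Z_2\ge0$ be independent. Suppose that each is either a constant, or a Poisson or binomial variable multiplied by a factor in $(0,\bar w]$. Let their means satisfy $A_1\le(1-\delta)A_2$ with $\delta\in[0,1]$. Then
\[
\E(Z_1-Z_2)_+\le C\,(A_1\wedge\sqrt{A_1})\,e^{-\kappa\delta^2A_2},
\]
where $C$ and $\kappa$ depend only on $\bar w$.
\end{lemma}

\begin{proof}
We may assume that $A_1=(1-\delta)A_2$. Put $Z=Z_1-Z_2$. The moment generating functions show that, for some $K\ge1$ and all $s\in[0,1]$,
\[
\E e^{sZ}\le e^{-s\delta A_2+Ks^2A_2},\qquad\E[Z_1e^{sZ}]\le e^{\bar w}A_1\,e^{-s\delta A_2+Ks^2A_2}.
\]
Take $s=\delta/(2K)$. Since $Z_+\le Z_1e^{sZ}$, we get $\E Z_+\le CA_1e^{-\delta^2A_2/(4K)}$. This implies the claim if $\delta\ge\frac12$. If $\delta<\frac12$, combine it with
\[
\E Z_+\le\sqrt{\Var(Z)\,\mathbb P(Z>0)}\le C\sqrt{A_1}\,e^{-\delta^2A_2/(8K)}.\qedhere
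\]
\end{proof}

\subsection{Results quoted from the literature}

\begin{lemma}[{\cite[Theorem 1]{GK}}]\label{lem:DRO}
Let $Q$ be an empirical distribution, let $\varphi$ be a bounded Borel function, and let $\vartheta>0$. Then
\[
\sup_{\W(P,Q)\le\vartheta}\E_P[\varphi]=\min_{\lambda\ge0}\Big\{\lambda\vartheta+\int\sup_y\{\varphi(y)-\lambda|x-y|\}\,dQ(x)\Big\}.
\]
\end{lemma}

\begin{lemma}[\cite{AKT}]\label{lem:AKT}
Let $Q$ be the empirical distribution of $m\ge2$ independent samples from the uniform distribution $U$ on $[0,1]^2$. Then $\E\,\W(Q,U)\asymp\sqrt{(\log m)/m}$.
\end{lemma}

\begin{lemma}[{Spitzer's identity; see \cite[Chapter VI]{Ber}}]\label{lem:Spitzer}
Let $Y$ be a L\'evy process, and let $e$ be an independent exponential time with mean $1$. Then $\E\sup_{l<e}Y_l=\int_0^\infty\exp(-l)\,l^{-1}\,\E(Y_l)_+\,dl$.
\end{lemma}

\end{document}
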